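\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Doubling via Euler's formula]{Doubling of biLipschitz homogeneous geodesic surfaces via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le Donne's theorem that locally biLipschitz homogeneous geodesic surfaces are locally doubling, have finite Hausdorff dimension, satisfy a quadratic lower bound on area, and are locally linearly contractible. The main step comes from counting the edges of a planar graph and uses no hyperbolic geometry.
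\end{abstract}

\maketitle

\section{Introduction}

Geodesic surfaces with a transitive group of isometries are Finsler, by the work of Berestovski\u\i\ \cite{Ber}. Much less is known when isometries are replaced by biLipschitz maps. Le Donne \cite{LD} asked whether the surface must then be locally biLipschitz equivalent to the Euclidean plane, and he proved that it is at least locally doubling. For the case of a transitive group of uniformly biLipschitz maps, see Freeman \cite{Fre}.

To our knowledge, the proof in \cite{LD} is the only one in the literature. Its central step finds, at each small scale $r$, a loop of length comparable to $r$ around a ball of radius $r$. The loop is a fat geodesic triangle. It is obtained by applying Gromov's Cartan--Hadamard theorem to a geodesically closed subset, and a further separation argument places a ball inside it. The accompanying area bound uses the coarea inequality, the Hahn--Mazurkiewicz theorem, and the local connectedness of continua of finite length.

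The purpose of this paper is to prove the same theorem without these tools. We read the loop off from a vertex of degree at most six in a planar graph.

\subsection{Definitions, results, and strategy}

We write $B(p,r)$ and $\bar B(p,r)$ for open and closed balls, and $|\gamma|$ for the length of a path. A metric space is \emph{geodesic} if any two points $x,y$ are joined by a path of length $d(x,y)$, and $[x,y]$ denotes any such path. The Hausdorff measure $\H^2$ is normalized to be Lebesgue measure on $\R^2$.

A metric space is \emph{locally biLipschitz homogeneous} if, given points $x$ and $y$, some biLipschitz homeomorphism from a neighborhood of $x$ onto a neighborhood of $y$ sends $x$ to $y$. It is \emph{doubling} if, for some $N$, every ball can be covered by $N$ balls of half the radius. It is \emph{locally linearly contractible} if, for some $C\ge1$, every ball $B(p,r)$ with $r<1/C$ contracts to a point within $B(p,Cr)$.

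\begin{theorem}[Le Donne {\cite[Theorem 1.1]{LD}}]\label{main}
Let $(X,d)$ be a locally biLipschitz homogeneous geodesic space that is homeomorphic to a surface. Then:
\begin{enumerate}
\item each point of $X$ has a doubling neighborhood;
\item $X$ has finite Hausdorff dimension;
\item for each $p\in X$ there are $c,\bar r>0$ with $\H^2(B(p,r))\ge cr^2$ for all $r<\bar r$;
\item each point of $X$ has a locally linearly contractible neighborhood.
\end{enumerate}
\end{theorem}

Here is the strategy. By homogeneity, a biLipschitz segment of definite size passes through every point. This alone gives the area bound and the linear contraction of small balls. For doubling, take a rectifiable loop and an $\eps$-net of the region that it bounds. The loop needs only $O(1/\eps)$ points, while by the area bound the region needs at least a multiple of $1/\eps^2$. The Delaunay graph of the net is planar, so some interior point has at most six neighbors. Through these neighbors runs a loop of length at most $24\eps$ that surrounds a ball of radius $\eps/4$. Homogeneity moves this loop to any other point, and doubling follows.

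Several ideas are taken from \cite{LD}, and we prove all of them again. They are the Baire argument of Lemma \ref{uniform} (which \cite{LD} traces to \cite{Hoh,MNP}), the segments and diameter estimate of Section \ref{sec:segments}, and the principle that surrounding loops give contractibility and doubling. The proof of Lemma \ref{planar} follows the known proof that Delaunay graphs of pseudo-discs are planar; see \cite{KP} and its references. The degree count is the classical reason why plane triangulations with degrees at least seven satisfy a linear isoperimetric inequality, cf.~\cite{Dod}. Bounding area by a pair of distance functions is Besicovitch's method \cite{Bes}. What is new is the use of these arguments to prove Theorem \ref{main}, above all in Proposition \ref{short}.

Apart from textbook topology, we quote only the following fact about finite graphs, and only in the case of zero crossings.

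\begin{theorem}[Hanani--Tutte \cite{Han,Tut}]\label{HT}
Suppose a finite graph is drawn in the plane by polygonal arcs in general position, so that any two edges without a common endpoint cross an even number of times. Then the graph is planar.
\end{theorem}

\section{Preliminaries}

Throughout, $X$ is as in Theorem \ref{main} and $o\in X$ is an arbitrary point. Homogeneity rules out boundary points, so by invariance of domain every embedding of an open subset of $X$ into $X$ is open. Balls are connected because $X$ is geodesic.

\subsection{Uniform homogeneity}

\begin{lemma}\label{uniform}
There are a neighborhood $W$ of $o$ and constants $L\ge1$, $\rho>0$ such that, for all $p,q\in W$, some $L$-biLipschitz embedding $f:B(p,\rho)\to X$ sends $p$ to $q$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\bar B(o,2\delta)$ compact. For an integer $n>1/\delta$, let $S_n$ consist of the points $x\in\bar B(o,\delta)$ for which there is an $n$-biLipschitz embedding $f_x:\bar B(o,n^{-2})\to X$ with $f_x(o)=x$. These maps take values in $\bar B(o,2\delta)$, so $S_n$ is closed by the Arzel\`a--Ascoli theorem. The sets $S_n$ cover $\bar B(o,\delta)$, so by Baire's theorem some $S_n$ has an interior point $z$.

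For $x\in S_n$, the set $f_x(B(o,n^{-2}))$ is open and its boundary is at distance at least $n^{-3}$ from $x$. Hence it contains $B(x,n^{-3})$. Put $\rho=n^{-6}/2$, and take $W\subset B(o,\rho)$ so small that $f_z(W)\subset S_n$. Given $p,q\in W$, let $x=f_z(p)$ and $y=f_z(q)$. Then
$$f=f_z^{-1}\circ f_y\circ f_x^{-1}\circ f_z$$
is defined on $B(p,\rho)$, is $n^4$-biLipschitz, and sends $p$ to $q$.
\end{proof}

\subsection{Existence of crossing segments}\label{sec:segments}

\begin{lemma}\label{segment}
There are $a>0$ and an open neighborhood $U\subset W$ of $o$, homeomorphic to $\R^2$, with the following property. For each $p\in U$ there is an $L$-biLipschitz path $\sigma:[-a,a]\to X$ with $\sigma(0)=p$ and $\sigma(\pm a)\notin U$.
\end{lemma}

\begin{proof}
Take a geodesic in $W$ of length $2a$, where $0<a<\rho$, and move its midpoint to $p$ by Lemma \ref{uniform}. Its ends land at distance at least $a/L$ from $p$. So it suffices to choose $U$ of diameter less than $a/L$.
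\end{proof}

We fix $U$ and identify it topologically with $\R^2$. Distances and lengths still refer to $d$. We write $A\Subset U$ if $A$ lies in a compact subset of $U$.

A loop $\gamma\subset U$ \emph{winds around} $p\in U$ if it misses $p$ and has non-zero winding number about $p$. In that case $\Omega(\gamma,p)$ denotes the component of $U\setminus\gamma$ that contains $p$. Its boundary lies in $\gamma$, and $\gamma\cup\Omega(\gamma,p)$ is compact. Set $\Lambda=1+L^2$.

\begin{corollary}\label{diameter}
If $\gamma$ winds around $p$, then $\diam\big(\gamma\cup\Omega(\gamma,p)\big)\le\Lambda\diam\gamma$.
\end{corollary}

\begin{proof}
Let $x\in\Omega(\gamma,p)$, and let $\sigma$ be the path through $x$ given by Lemma \ref{segment}. Both halves of $\sigma$ leave $\Omega(\gamma,p)$, so $\sigma$ meets $\gamma$ at parameters $-s<0<t$. Therefore
$$\diam\gamma\ \ge\ \frac{s+t}{L}\ \ge\ \frac{2\,d(x,\gamma)}{L^2}.$$
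Thus every point of $\Omega(\gamma,p)$ is within $\frac12L^2\diam\gamma$ of $\gamma$.
\end{proof}

\subsection{Existence of winding loops}

The next lemma is the grid construction familiar from complex analysis.

\begin{lemma}\label{grid}
Let $p\in F\subset G\subset U$, with $F$ compact and $G$ open. Then some Jordan curve in $G\setminus F$ winds around $p$. So does some closed geodesic polygon in $G\setminus F$, not necessarily simple, whose sides are as short as we wish.
\end{lemma}

\begin{proof}
In $U=\R^2$ take a square grid whose lines miss $p$, so fine that all closed squares meeting $F$ lie in $G$. The sum of the oriented boundaries of these squares has winding number one about $p$. Edges meeting $F$ cancel in pairs, so this cycle lies in $G\setminus F$. It is a sum of Jordan curves, and one of them winds around $p$.

Now subdivide that curve finely and replace each piece by a geodesic with the same ends. The new loop is uniformly close to the old one, so it lies in $G\setminus F$ and has the same winding number.
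\end{proof}

\subsection{Planarity of Delaunay graphs}

Let $\eps>0$, and let $P$ be a finite set of at least two points such that $B(p,2\eps)\subset U$ for all $p\in P$. Fix a linear order on $P$. The \emph{list} of a point $x\in X$ is the set $P$ arranged by increasing distance from $x$, with ties broken by the fixed order. Two points of $P$ are \emph{neighbors} if they are the first two entries in the list of some point $x$ at distance less than $2\eps$ from both. This defines the \emph{Delaunay graph} of $P$.

\begin{lemma}\label{planar}
The Delaunay graph is planar. In particular, the sum of its degrees is at most $6\,\#P$.
\end{lemma}

\begin{proof}
If $q$ precedes $s$ in the list of $x$, then it also does so in the list of every $y\in[x,q]$. Indeed,
$$d(y,q)=d(x,q)-d(x,y)\le d(x,s)-d(x,y)\le d(y,s),$$
and a tie at $y$ forces a tie at $x$, which is broken in the same way.

Draw the edge $pq$ as the path $[p,x]\cup[x,q]\subset U$, where $x$ is a point as in the definition of neighbors. By the above, the list of every point on this path begins with $p$ or with $q$. Hence edges without a common endpoint are drawn as disjoint compact sets. They stay disjoint when we replace the paths by nearby polygonal paths in general position and erase loops. Theorem \ref{HT} now gives planarity, and by Euler's formula there are at most $3\,\#P$ edges.
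\end{proof}

\section{Surrounding loops}

\subsection{A lower bound for area}

We begin with part (3) of Theorem \ref{main}.

\begin{proposition}\label{area}
If $B(p,r)\Subset U$, then $\H^2(B(p,r))\ge r^2/(4L^2)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the path through $p$ given by Lemma \ref{segment}, and put $g(x)=d(x,\sigma([-a,0]))$. For $u\in[0,a]$ we have
$$g(\sigma(u))\ge u/L\ge d(p,\sigma(u))/L^2 .$$
Fix $0<t<r$ and $0\le s\le t/L^2$. For small $\eta>0$, Lemma \ref{grid} gives a Jordan curve in $B(p,t+\eta)\setminus\bar B(p,t)$ that winds around $p$. It meets both halves of $\sigma$. On this curve $g$ therefore takes the value $0$ and a value at least $t/L^2$, and so also the value $s$. Letting $\eta\to0$, we find by compactness a point $x$ with $d(p,x)=t$ and $g(x)=s$.

Thus the $\sqrt2$-Lipschitz map $x\mapsto(d(p,x),g(x))$ sends $B(p,r)$ onto a set containing a Euclidean triangle of area $r^2/(2L^2)$. Such a map multiplies $\H^2$ by at most $2$.
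\end{proof}

\subsection{Existence of short surrounding loops}

This is the main step.

\begin{proposition}\label{short}
There is a compact set $K\subset U$ such that, for every sufficiently small $r>0$, there are a point $p\in K$ and a loop $\gamma\subset U\setminus B(p,r)$ that winds around $p$ and has length at most $100r$.
\end{proposition}

\begin{proof}
By Lemma \ref{grid} there is a rectifiable loop $\Gamma$ that winds around $o$. Let $\Omega=\Omega(\Gamma,o)$ and $K=\Gamma\cup\Omega$. Put $\eps=4r$, and assume that $B(x,2\eps)\subset U$ for all $x\in K$.

\smallskip
\emph{A point with at most six neighbors.}
Choose a set $P_0\subset\Gamma$ of at most $|\Gamma|/\eps+1$ points such that every point of $\Gamma$ is within $\eps/2$ of $P_0$. Then add points of $K$ one at a time, each at distance at least $\eps$ from all points already chosen, for as long as possible. Call the finite set of added points $P_1$, and let $P=P_0\cup P_1$.

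The open $\eps$-balls centered on $P$ cover $K$, and $\H^2(K)>0$ by Proposition \ref{area}. By the definition of $\H^2$, there is $c>0$ such that $\#P\ge c/\eps^2$ for all small $\eps$. Since $\#P_0=O(1/\eps)$, we get $7\,\#P_1>6\,\#P$ for all small $\eps$. By Lemma \ref{planar}, some $p\in P_1$ has at most six neighbors.

\smallskip
\emph{A loop through the neighbors.}
Consider the $2$-Lipschitz function
$$h(x)=d(x,P\setminus\{p\})-d(x,p).$$
Since $h(p)\ge\eps$, we have $h>\eps/2$ on $B(p,r)$. If $x\in\Gamma$, then $d(x,P_0)\le\eps/2\le d(x,p)$, so $h\le0$ on $\Gamma$. We may therefore apply Lemma \ref{grid} to
$$F=K\cap\{h\ge\eps/2\}\qquad\text{and}\qquad G=\Omega\cap\{h>0\}.$$
It gives a geodesic polygon in $\Omega\cap\{0<h<\eps/2\}$ that winds around $p$, with vertices $x_0,\dots,x_m=x_0$ and sides of length at most $\eps$.

As $h(x_i)>0$, the list of $x_i$ begins with $p$, and $d(x_i,p)=d(x_i,P)<\eps$. The second entry $q_i$ of this list satisfies
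$$d(x_i,q_i)=d(x_i,p)+h(x_i)<3\eps/2,$$
so $q_i$ is a neighbor of $p$. Fix a geodesic $[x_i,q_i]$ for each $i$ modulo $m$. For $y$ on it,
$$h(y)\le d(y,q_i)-d(y,p)\le d(x_i,q_i)-d(x_i,p)=h(x_i)<\eps/2 .$$
Let $e_i$ be the path that follows $[q_{i-1},x_{i-1}]$, then the side from $x_{i-1}$ to $x_i$, then $[x_i,q_i]$. It has length at most $4\eps$ and lies in $U\cap\{h<\eps/2\}$, so it misses $B(p,r)$. In the loop $e_1e_2\cdots e_m$ each $[x_i,q_i]$ is traversed once in each direction. Hence this loop winds around $p$.

\smallskip
\emph{Shortening the loop.}
Among the loops that are concatenations of paths $e_i$ and wind around $p$, let $\gamma$ have the fewest pieces. No two of its pieces start at the same point. Otherwise $\gamma$ would split into two such concatenations with fewer pieces, and one of them would wind around $p$. Every piece starts at a neighbor of $p$, so there are at most six, and $|\gamma|\le24\eps<100r$.
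\end{proof}

\subsection{Contractibility of balls and the doubling property}

\begin{proposition}\label{disc}
If $B(p,2r)\Subset U$, there is an open topological disc $\Delta\subset U$ with $B(p,r)\subset\Delta\subset B(p,5\Lambda r)$. In particular, $B(p,r)$ contracts to a point within $B(p,5\Lambda r)$.
\end{proposition}

\begin{proof}
By Lemma \ref{grid}, some Jordan curve in $B(p,2r)\setminus\bar B(p,r)$ winds around $p$. Its inside $\Delta$ is a disc and contains the connected set $B(p,r)$. By Corollary \ref{diameter}, $\diam\Delta\le4\Lambda r$.
\end{proof}

This is part (4) in the form established in \cite{LD}, namely for small balls of $X$ centered near $o$. In Section \ref{sec:intrinsic} we also treat the balls of the neighborhood itself. We turn to part (1).

\begin{proposition}\label{doubling}
The point $o$ has a doubling neighborhood.
\end{proposition}

\begin{proof}
Let $N=100L^2+2$ and $\theta=1-1/(200L^2\Lambda)$. We claim that there is $t_0>0$ such that every ball $B(q,t)$ with $q\in U$ and $t\le t_0$ is covered by at most $N$ balls of radius $\theta t$.

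Put $r=t/(100L\Lambda)$, take $p$ and $\gamma$ from Proposition \ref{short}, and let $\Omega=\Omega(\gamma,p)$. By Corollary \ref{diameter}, $\gamma\cup\Omega\subset\bar B(p,50\Lambda r)$, which lies in $B(p,\rho)$ if $t_0$ is small. Let $f$ be the map of Lemma \ref{uniform} with $f(p)=q$. Then $f(\Omega)$ is an open neighborhood of $q$ with boundary in $f(\gamma)$, and
$$f(\Omega)\subset\bar B(q,t/2)\subset B(q,\theta t).$$
The loop $f(\gamma)$ has length at most $100Lr$ and misses $B(q,r/L)$. Choose at most $N-1$ points $z_j$ such that every point of $f(\gamma)$ is within $r/(2L)$ of one of them. If $x\in B(q,t)\setminus f(\Omega)$, then $[q,x]$ meets $f(\gamma)$ at a point $y$, and $d(x,y)<t-r/L$. Hence $d(x,z_j)<t-r/(2L)=\theta t$ for some $j$. The claim follows.

Decrease $t_0$ so that $B(o,2t_0)\subset U$, and let $V=B(o,t_0/4)$. The claim applies to every ball of radius at most $t_0$ that meets $V$. Fix $k$ with $\theta^k\le1/4$, and let $x\in V$ and $t\le t_0$. Apply the claim $k$ times, discarding the balls that miss $V$. This covers $B(x,t)\cap V$ by at most $N^k$ balls of radius $t/4$ that meet $V$, and so by as many balls of radius $t/2$ centered in $V$. For $t>t_0$ the single ball $B(x,t/2)$ contains $V$.
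\end{proof}

\section{Consequences}

\subsection{Hausdorff dimension}

\begin{corollary}
The Hausdorff dimension of $X$ is finite.
\end{corollary}

\begin{proof}
Let $V$ be as in the previous proof, with doubling constant $M$. For every $j$ it is covered by $M^j$ balls of radius $2^{-j}t_0$, so its dimension is at most $\log_2M$. By homogeneity, each point of $X$ has a neighborhood that is biLipschitz equivalent to a subset of $V$. Countably many of these neighborhoods cover the surface $X$, so the same bound holds for $X$.
\end{proof}

This proves part (2).

\subsection{Contractibility within the neighborhood}\label{sec:intrinsic}

Part (4) can also be read as a statement about the neighborhood as a metric space of its own, whose balls are truncated. This reading follows from Proposition \ref{disc} and the standard fact that a shortest surrounding loop bounds a convex disc.

\begin{proposition}
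Some open neighborhood of $o$, with the restricted distance, is locally linearly contractible.
\end{proposition}

\begin{proof}
Apply Proposition \ref{short} with $r$ so small that $50\Lambda r<\rho$ and $B(p,200\Lambda r)\Subset U$. The loops in $U\setminus B(p,r)$ that wind around $p$ and have length at most $100r$ all lie in $\bar B(p,50\Lambda r)$, by Corollary \ref{diameter}. By the Arzel\`a--Ascoli theorem there is a shortest one, $\gamma$. It is a Jordan curve, since a double point would split it into two shorter loops, one of which winds around $p$. Its inside $D$ satisfies $B(p,r)\subset D\subset\bar B(p,50\Lambda r)$.

Any two points of $\bar D$ are joined by a geodesic in $\bar D$. Indeed, take any geodesic between them; it lies in $U$. Let $\tau$ be one of its excursions out of $\bar D$. The ends of $\tau$ cut $\gamma$ into two arcs. Winding numbers add, so replacing a suitable one of these arcs by $\tau$ gives a loop in $U\setminus B(p,r)$ that winds around $p$. By minimality, that arc is no longer than $\tau$. Replace every excursion by the corresponding arc.

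Now let $x\in D$ and $t<r$. Every point of $B(x,t)\cap D$ is joined to $x$ by a path in $B(x,t)\cap\bar D$. Since $\bar D$ is a closed disc, a small push moves this path into $B(x,t)\cap D$, which is therefore connected. Let $\Delta$ be the disc that Proposition \ref{disc} gives for $B(x,t)$. Then $B(x,t)\cap D$ lies in a single component of $\Delta\cap D$. This component contains the inside of each of its Jordan curves, because $\Delta$ and $D$ do. So it is a simply connected plane domain, hence contractible, and it lies in $B(x,5\Lambda t)\cap D$.

Thus $D$ is locally linearly contractible. This property is biLipschitz invariant, so $f(D)$ is the required neighborhood, where $f$ is the map of Lemma \ref{uniform} with $f(p)=o$.
\end{proof}

Since $o$ was arbitrary, the proof of Theorem \ref{main} is complete.

\end{document}
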